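# A short proof of the Leites–Poletaeva presentations of the Lie algebras of polynomial vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leites and Poletaeva gave Serre-type presentations of the Lie algebras of general, divergence-free, Hamiltonian and contact polynomial vector fields, and of the Poisson algebra. Their argument takes the second homology of the positive part as an input. We compute this homology directly from the cocycle identity, in the full range of dimensions, and deduce the presentations using only textbook representation theory.

## 1. Introduction

Throughout, $\mathfrak g=\bigoplus\mathfrak g_k$ is one of the complex Lie algebras
$$\mathfrak{vect}(n),\ \mathfrak{svect}(n)\quad(n\ge3),\qquad \mathfrak h(2n),\ \mathfrak{po}(2n),\ \mathfrak k(2n+1)\quad(n\ge2),$$
with its standard grading. Let $\mathfrak g_\pm$ be its positive and negative parts. Let $\mathfrak g_0=\mathfrak n_-\oplus\mathfrak a\oplus\mathfrak n_+$ be the triangular decomposition, and put $\mathfrak N_\pm=\mathfrak n_\pm\ltimes\mathfrak g_\pm$.

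The main result of Leites and Poletaeva [LP] is an explicit presentation of $\mathfrak N_\pm$ in this range, together with the relations between $\mathfrak N_+$ and $\mathfrak N_-$. The difficulty is to show that no further relations are needed, that is, to determine $H_2(\mathfrak g_+)$ in degrees $\ge3$.

**Previous work.**

- Feigin and Fuchs [FF], in work on the stable cohomology of $\mathfrak{vect}(n)$, showed that its positive part has only quadratic relations. See [D] for a modern treatment of the stable theory.
- According to [LP], this was later extended to the other series, with a gap in the Hamiltonian case. The paper [LP] states the corrected Hamiltonian answer, which has a cubic relation, without proving it. It then passes to $\mathfrak N_+$ by the Hochschild–Serre spectral sequence and the Borel–Weil–Bott theorem.
- Harako [Ha] proved the Hamiltonian answer for $n\ge4$, by a case analysis of the irreducible summands of all the spaces $\mathfrak g_k\wedge\mathfrak g_l$.

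**What is new.** The contribution is the proof, which covers all five families and uses none of these results. It needs no spectral sequence, Borel–Weil–Bott theorem, stable cohomology or computer, and it never lists the summands of a chain space of degree $\ge3$. The main tool is the cocycle identity for two *commuting* elements. The smallest cases need no separate treatment. They include $\mathfrak h(4)$ and $\mathfrak h(6)$, which [Ha] does not cover.

A few formulas printed in [LP] need correction. They are listed in Section 7.

## 2. Statement

Let $V$ be the span of the $x_i$, or of the $p_i,q_i$, and write $S^m=S^mV$.

**General and divergence-free fields.** Here $\mathfrak g_k$ consists of fields with coefficients in $S^{k+1}$. Put $E=\sum x_i\partial_i$ and
$$X_i^+=x_i\partial_{i+1},\quad X_i^-=x_{i+1}\partial_i\quad(1\le i<n),\qquad X_n^+=x_nE,\quad X_n^-=\partial_n,\quad Y=x_n^2\partial_1 .$$
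For $\mathfrak{svect}(n)$, omit $X_n^+$.

**Contact, Poisson and Hamiltonian algebras.** The algebra $\mathfrak k(2n+1)$ is $\mathbb C[t,p,q]$ with
$$[f,g]=\Delta(f)g_t-f_t\Delta(g)+\{f,g\},\qquad \{f,g\}=\sum(f_{q_i}g_{p_i}-f_{p_i}g_{q_i}).$$
The space $t^jS^m$ has degree $2j+m-2$, and $\Delta$ acts on it by $2-m$. The polynomials independent of $t$ form $\mathfrak{po}(2n)$, and $\mathfrak h(2n)=\mathfrak{po}(2n)/\mathbb C$. These two have the same positive part $\mathfrak h_+$. Put
$$X_0^+=tq_1,\quad X_0^-=p_1,\qquad X_i^+=p_iq_{i+1},\quad X_i^-=q_ip_{i+1}\quad(1\le i<n),$$
$$X_n^+=p_n^2,\quad X_n^-=q_n^2,\qquad Y=q_1^3 .$$
For $\mathfrak{po}$ and $\mathfrak h$, omit $X_0^+$.

Up to scalars, the $X_i^\pm$ are Chevalley generators of $\mathfrak s=\mathfrak{sl}(n+1)\subset\mathfrak{vect}(n)$, or of $\mathfrak s=\mathfrak{sp}(2n+2)\subset\mathfrak k(2n+1)$.

In the following table $u=x_n$ and $v=x_{n-1}$, and the indices $i,j,k$ are summed from $1$ to $n$.

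| Name | Element of $\Lambda^2\mathfrak g_1$ |
|---|---|
| W1 | $u^2\partial_1\wedge u^2\partial_2$ |
| W2 | $u^2\partial_1\wedge uv\partial_1$ |
| W3 | $(n+1)\,u^2\partial_1\wedge uE+u^2\partial_i\wedge ux_i\partial_1$ |
| W4 | $uv\partial_1\wedge uE-u^2\partial_1\wedge vE$ |
| W5 | $uv\partial_i\wedge ux_i\partial_1-u^2\partial_i\wedge vx_i\partial_1$ |
| W6 | $uE\wedge vE$ |
| W7 | $ux_i\partial_j\wedge vx_j\partial_i$ |
| W8 (only if $n\ge4$) | $2uv\partial_1\wedge uv\partial_2-u^2\partial_1\wedge v^2\partial_2-v^2\partial_1\wedge u^2\partial_2$ |
| H1 | $q_1^3\wedge q_1^2q_2$ |
| H2 | $q_1^3\wedge q_2^3-3q_1^2q_2\wedge q_1q_2^2$ |
| H3 | $q_1^2q_i\wedge q_2^2p_i-q_1^2p_i\wedge q_2^2q_i-2q_1q_2q_i\wedge q_1q_2p_i$ |
| H4 | $q_1q_iq_j\wedge q_2p_ip_j-q_2q_iq_j\wedge q_1p_ip_j-2q_1q_ip_j\wedge q_2q_jp_i$ |
| H5 | $q_iq_jq_k\wedge p_ip_jp_k-3q_iq_jp_k\wedge p_ip_jq_k$ |
| K1 | $(n+2)\,tq_1\wedge q_1^3-q_1^2q_i\wedge q_1^2p_i$ |
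| K2 | $tq_1\wedge q_1^2q_2-tq_2\wedge q_1^3$ |
| K3 | $tq_1\wedge tq_2$ |

An entry $\sum a\wedge b$ stands for the relation $\sum[a,b]=0$. Each element of $\mathfrak g_1$ is to be written, in any way, as a combination of iterated brackets of degree $0$ generators $X_i^+$ with one generator of degree $1$. The entries W6 and K3 repeat Serre relations.

Let $\pi(X)=X-\frac{\operatorname{div}X}{n+1}E$ be the projection $\mathfrak{vect}(n)_1\to\mathfrak{svect}(n)_1$.

**Theorem 1.**

(a) *$\mathfrak N_-$ is presented by the $X_i^-$ and the Serre relations of $\mathfrak s$. For $\mathfrak h(2n)$, add $[q_1,p_1]=0$, with $q_1$ written in the $X_i^-$.*

(b) *$\mathfrak N_+$ is presented by the $X_i^+$ and $Y$, the Serre relations among the $X_i^+$, and the following relations.*

- *For $\mathfrak{vect}$ and $\mathfrak{svect}$:*
$$(\operatorname{ad}X_1^+)^2Y=(\operatorname{ad}X_{n-1}^+)^3Y=0,\qquad[X_i^+,Y]=0\quad(1<i<n-1).$$
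*For $\mathfrak{vect}$ add W1–W8. For $\mathfrak{svect}$ add W1, W2, W8 and the images of W5, W7 under $\Lambda^2\pi$.*
- *For $\mathfrak h$, $\mathfrak{po}$ and $\mathfrak k$: H1–H5 and*
$$(\operatorname{ad}X_1^+)^4Y=0,\qquad[X_i^+,Y]=0\quad(2\le i\le n).$$
*For $\mathfrak k$ add K1–K3. For $\mathfrak h$ and $\mathfrak{po}$ add*
$$[p_2^3,[q_2^3,q_1p_2q_2]]-9\,[p_2^2q_2,[p_2q_2^2,q_1p_2q_2]]=0.\tag{H6}$$

(c) *To present $\mathfrak g$, combine (a) and (b), adjoin the abelian algebra $\mathfrak a$ acting on the generators by their weights, and impose:*

- *$[X_i^+,X_j^-]=0$ for $i\ne j$, and $[X_i^+,X_i^-]$ equals its value in $\mathfrak a$;*
- *$[X_i^-,Y]=0$ when $X_i^-$ has degree $0$;*
- *$[X_n^-,Y]=2x_n\partial_1$, respectively $[X_0^-,Y]=-3q_1^2$, with the right side written in the $X_i^-$.*

The core of the proof is the following statement.

**Theorem 2.** *The homology $H_2(\mathfrak g_+)$ vanishes in degrees $d\ge3$, except that $H_2(\mathfrak h_+)_3\cong V$. The relation H6 represents a lowest weight vector of this copy of $V$.*

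Besides elementary highest weight theory, we use these standard facts.

- **(F1)** Serre's theorem, including the fact that the Serre relations present the maximal nilpotent subalgebras [Hu, §18].
- **(F2)** A finite-dimensional irreducible $\mathfrak g_0$-module with lowest weight vector $Z$ is presented over $U(\mathfrak n_+)$ by the relations $(X_i^+)^{k_i}Z=0$, where each $k_i$ is the least valid exponent [Hu, §21.4].
- **(F3)** Pieri's rules [FH]. In particular, in at least two variables, the divergence maps the fields with coefficients in $S^e$ onto $S^{e-1}$. Its kernel is irreducible and is spanned by the fields $u^e\xi$, with $u$ linear, $\xi$ constant and $\xi(u)=0$.
- **(F4)** Hopf's formula [HS, Ch. VII]. If $L$ is a free Lie algebra and $I\subset[L,L]$ is an ideal, then $I/[L,I]\cong H_2(L/I)$ via $\sum[a,b]\mapsto\sum a\wedge b$.

## 3. Preliminaries

For $u\in V$, the definitions give
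$$[uE,X]=k\,uX-X(u)E\qquad(X\in\mathfrak{vect}(n)_k),\tag{1}$$
$$[tu,t^jf]=(j+m-2)\,t^juf+t^{j+1}\{u,f\}\qquad(f\in S^m).\tag{2}$$

Fix $u\ne0$. The operator $D_u=\{u,\cdot\}$ is a directional derivative, so it is surjective on polynomials. If $\operatorname{div}X=0$, then $\operatorname{div}[uE,X]=-(n+1)X(u)$, and $X(u)$ can be any polynomial. Hence
$$\mathfrak{vect}(n)_{k+1}=\mathfrak{svect}(n)_{k+1}+[uE,\mathfrak{svect}(n)_k].\tag{3}$$

In every case *$\mathfrak g_1$ generates $\mathfrak g_+$.* For $\mathfrak{svect}$ and $\mathfrak h$, the module $\mathfrak g_d$ is irreducible, and
$$[x_1^2\partial_2,\,x_1^{d-1}x_2\partial_3]=x_1^{d+1}\partial_3,\qquad \{q_1^2q_2,\,q_1^dp_2\}=q_1^{d+2}.$$
The case of $\mathfrak{vect}$ follows from (3). The case of $\mathfrak k$ follows from (2) by induction on the power of $t$.

A *cocycle of degree $d$* is a skew bilinear form $c$ on $\mathfrak g_+$, supported on pairs of total degree $d$, such that
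$$c([a,b],X)=c(a,[b,X])-c(b,[a,X]).\tag{J}$$
It is a *coboundary* if $c(a,b)=\varphi([a,b])$ for some $\varphi\in\mathfrak g_d^*$. Cocycles modulo coboundaries form the dual of $H_2(\mathfrak g_+)_d$. We mostly use two special cases of (J):
$$[a,b]=0\ \Longrightarrow\ c(a,[b,X])=c(b,[a,X]),\tag{C}$$
$$c(a,\mathfrak g_+)=0\ \Longrightarrow\ c([a,b],X)+c(b,[a,X])=0.\tag{I}$$

**Lemma 3.** *Let $A,M\subset\mathfrak g_+$ be subspaces with $[A,M]\subset M$ and $c(A,M)=0$. Then $c(\langle A\rangle,M)=0$, where $\langle A\rangle$ is the subalgebra generated by $A$. In particular, $c$ is determined by its values on $\mathfrak g_1\times\mathfrak g_{d-1}$.*

*Proof.* By (J), the elements $a$ with $[a,M]\subset M$ and $c(a,M)=0$ form a subalgebra. ∎

**Lemma 4.** *Let $U$ be a vector space and $1\le r<s$. Let $B$ be a bilinear map on $S^rU\times S^sU$ such that $B(f,gh)=B(g,fh)$ for all $f,g\in S^rU$ and $h\in S^{s-r}U$. Then $B(f,g)=\psi(fg)$ for a linear map $\psi$ on $S^{r+s}U$.*

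*Proof.* View $B$ as multilinear in $r+s$ vectors. It is symmetric in the last $s$. By hypothesis it is then also symmetric in the first $r$ together with the last $s-r$. These two sets of arguments overlap and cover everything, so $B$ is totally symmetric. ∎

## 4. Proof of Theorem 2

Fix $d\ge3$, so that $\mathfrak g_{d-2}\subset\mathfrak g_+$. Let $c$ be a cocycle of degree $d$.

### 4.1. Hamiltonian and Poisson algebras

Write $\omega(u,v)=\{u,v\}$ for $u,v\in V$. Call $(u,v)$ an *isotropic pair* if $u,v$ are independent and $\omega(u,v)=0$. Since $n\ge2$, such pairs are dense in the irreducible quadric $\omega=0$. So a polynomial on $V\times V$ that vanishes on them is divisible by $\omega$.

Powers of linear forms span each $S^m$. Thus $c$ is determined by the polynomial
$$\Phi(u,w)=c(u^3,w^{d+1}).$$
Suppose $\Phi\ne0$, and write $\Phi=\omega^rF$ with $\omega\nmid F$. Then $r\le3$.

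Let $\nabla_v$ denote differentiation in the variable $w$ in the direction $v$. For an isotropic pair $(u,v)$, identity (C) with $(a,b,X)=(u^3,v^3,w^d)$ reads
$$\omega(v,w)\,\nabla_v^2\Phi(u,w)=\omega(u,w)\,\nabla_u^2\Phi(v,w).$$
Since $\nabla_v\omega(u,w)=\nabla_u\omega(v,w)=0$, this becomes
$$\omega(u,w)^{r-1}\,\nabla_v^2F(u,w)=\omega(v,w)^{r-1}\,\nabla_u^2F(v,w).\tag{4}$$

*Suppose $r\neq1$.* The linear forms $\omega(u,\cdot)$ and $\omega(v,\cdot)$ are coprime, so by (4) one of them divides $\nabla_v^2F(u,\cdot)$. Both vanish at $w=v$. Euler's identity therefore gives
$$(d+1-r)(d-r)\,F(u,v)=0 .$$
Since $\omega\nmid F$ and $r\le3\le d$, this forces $r=d=3$.

In particular, $\Phi/\omega$ is always a polynomial. For the coboundary of $\varphi$ it equals $3(d+1)\varphi(u^2w^d)$. After subtracting a coboundary, we may therefore assume that $\Phi/\omega$ vanishes for $u=w$.

*Suppose that now $r=1$.* Write $F(u,w)=B(u^2,w^d)$ with $B$ bilinear. By (4), Lemma 4 applies on every isotropic plane. So on such a plane $F(u,w)=\psi(u^2w^d)$, and $F(w,w)=0$ gives $\psi=0$. Thus $\omega\mid F$, a contradiction.

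We conclude that $\Phi=0$, or else $d=3$ and $\Phi$ is $\omega^3$ times a linear form in $w$.

Define a $V$-valued skew form $\mu$ of degree $3$ by
$$\mu(u_1u_2u_3,g)=D_{u_1}D_{u_2}D_{u_3}g\qquad(g\in S^4).$$
This is a component of Vey's cocycle, the third-order term of the Moyal bracket [V]. Since $\mu(u^3,w^4)=24\,\omega(u,w)^3w$, we have proved:
$$\text{every cocycle of degree }d\text{ on }\mathfrak h_+\text{ is }\ \varphi([\cdot,\cdot])+\ell\circ\mu,\quad\text{with }\ell\in V^*\text{ and }\ell=0\text{ if }d>3.\tag{5}$$

The form $\mu$ is itself a cocycle, because
$$\mu(u^3,\{v^3,w^3\})=108\,\omega(u,v)\omega(v,w)\omega(w,u)\,\bigl(\omega(w,u)v-\omega(u,v)w\bigr)$$
has cyclic sum zero. By (5), the equivariant map $\mu:H_2(\mathfrak h_+)_3\to V$ is injective.

The chain attached to H6 is
$$3p_2^3\wedge q_1q_2^3-9p_2^2q_2\wedge q_1p_2q_2^2 .$$
Its bracket is $(-27+27)q_1p_2^2q_2^2=0$, so it is a cycle. The map $\mu$ sends it to $-18q_1-18q_1=-36q_1$. Hence $\mu$ is an isomorphism, and H6 represents a lowest weight vector. ∎

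### 4.2. Contact algebras

*Step 1: modulo coboundaries, $c(tV,\mathfrak g_+)=0$.*

Put $\gamma_j(u,w)=c(tu,t^jw^m)$, where $m=d+1-2j\ge0$. Since $[tw,w^{d+1}]=(d-1)w^{d+2}$, we may subtract a coboundary to get $\gamma_0(w,w)=0$.

Let $U$ be an isotropic plane, $u,v\in U$ and $h\in S^dU$. Then $[tu,tv]=0$, so (C) and (2) give $c(tu,vh)=c(tv,uh)$. By Lemma 4 and the normalization, $\gamma_0$ vanishes on $U\times U$. Hence $\omega\mid\gamma_0$.

Suppose inductively that $\gamma_i=0$ for $i<j$ and that $\omega\mid\gamma_j$. Then $\gamma_j=\omega(u,w)\psi(w)$, where $\psi$ has degree $m-1$ (and is zero if $m=0$). By (2), the coboundary of a functional $\varphi$ supported on $t^{j+1}S^{m-1}$ does not affect $\gamma_i$ for $i<j$, and it changes $\gamma_j$ by $m\,\omega(u,w)\varphi(t^{j+1}w^{m-1})$. So we can arrange $\gamma_j=0$.

If $m<2$, we are done. Otherwise take an isotropic pair $(u,v)$ and apply (C) to $(tu,tv,t^jw^{m-1})$. This gives
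$$\omega(v,w)\,\gamma_{j+1}(u,w)=\omega(u,w)\,\gamma_{j+1}(v,w).$$
So $\omega(u,\cdot)$ divides $\gamma_{j+1}(u,\cdot)$. Hence $\omega\mid\gamma_{j+1}$, and the induction continues.

*Step 2: if $c(tV,\mathfrak g_+)=0$, then $c=0$.*

Write the restriction of $c$ to $\mathfrak h_+$ as in (5). Any nonzero $u\in V$ is $q_1$ in some symplectic basis. Apply (I) with $a=tu$.

- The choice $(b,X)=(u^2q_2,\,u^{d-1}p_2)$ gives $(d-1)\varphi(u^{d+2})=0$. The $\mu$-terms vanish because $D_u$ kills all the polynomials involved. So $\varphi=0$.
- If $d=3$, the choice $(b,X)=(q_2^3,p_2^3)$ then gives $12\,\ell(u)=0$. So $\ell=0$.

Let $M_j\subset\mathfrak g_+$ consist of the elements of degree at most $j$ in $t$. It is stable under $\mathfrak h_+$, and we have just shown that $c(\mathfrak h_+,M_0)=0$.

Suppose $c(\mathfrak h_+,M_j)=0$. For $t^jf\in\mathfrak g_{d-2}$, formulas (2) and (I) give
$$c(u^3,t^{j+1}D_uf)=c(u^3,[tu,t^jf])=-c(u^4,t^jf)=0 .$$
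As $D_u$ is surjective, $c(S^3,M_{j+1})=0$. Lemma 3 gives $c(\mathfrak h_+,M_{j+1})=0$.

Since $\mathfrak g_1=S^3\oplus tV$, we obtain $c(\mathfrak g_1,\mathfrak g_+)=0$, and so $c=0$. ∎

### 4.3. Divergence-free algebras

Let $Q$ be the degree $d$ part of $\Lambda^2\mathfrak g_+$ modulo boundaries. Its dual is the space of cocycles of degree $d$. So (C) holds in $Q$ with $\wedge$ in place of $c$, and $Q$ is a quotient of $\mathfrak g_1\otimes\mathfrak g_{d-1}$ by Lemma 3. As a $\mathfrak{gl}(n)$-module,
$$Q\cong\mathfrak g_d\oplus H_2(\mathfrak g_+)_d .$$

Write $x=x_1$, $y=x_2$, $z=x_n$. Let $U$ be the span of the $x_i$ with $i<n$, and let $\mathfrak r$ be the span of the $z\partial_i$ with $i<n$. For a module $M$, put $\overline M=M/\mathfrak rM$.

If $M$ is irreducible with highest weight $\lambda$, the least eigenvalue of $z\partial_z$ on $M$ is $\lambda_n$. The corresponding eigenspace generates $M$ under $\mathfrak r$ and maps isomorphically onto $\overline M$. For $M=\mathfrak g_k$, this eigenspace is $(S^{k+1}U)\partial_z$. It therefore suffices to prove
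$$\dim\overline Q\le\dim S^{d+1}U.\tag{6}$$

In $\overline Q$ we have $[\rho,a]\wedge b=-a\wedge[\rho,b]$ for $\rho\in\mathfrak r$. So $\overline Q$ is spanned by $(S^2U)\partial_z\wedge\mathfrak g_{d-1}$.

Moreover, $z\partial_z$ has no positive eigenvalue on $\overline Q$. Indeed, every highest weight of $\mathfrak g_1\otimes\mathfrak g_{d-1}$ has the form
$$\lambda=(d,0,\dots,0,-1)+\varepsilon_i+\varepsilon_j-\varepsilon_l .$$
If $\lambda_n>0$, then $i=j=n$ and $\lambda_2\le0<\lambda_n$, which contradicts dominance.

Let $W_e$ be the space of fields in $x_1,\dots,x_{n-1}$ with coefficients in $S^eU$. For $X\in W_e$, put
$$X^{(k)}=\frac{z^k}{k!}X-\frac{z^{k+1}}{(k+1)!}(\operatorname{div}X)\,\partial_z\quad(k\ge0),\qquad X^{(-1)}=-(\operatorname{div}X)\,\partial_z .$$
These are exactly the elements of $\mathfrak g_{e+k-1}$ on which $z\partial_z$ acts by $k$. Hence $\overline Q$ is spanned by the values of the three maps
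$$B_k(f,X)=f\partial_z\wedge X^{(k)}\in\overline Q\qquad(f\in S^2U,\ X\in W_{d-k},\ k=-1,0,1).$$

The fields $f\partial_z$ commute with each other, and $[f\partial_z,X^{(k+1)}]=(fX)^{(k)}$. So (C) gives
$$B_k(f,gX)=B_k(g,fX)\qquad(f,g\in S^2U,\ X\in W_{d-k-2}).\tag{7}$$
For $k=-1,0$ we have $d-k>2$. Lemma 4, applied to each coefficient of $X$, then gives $B_k(f,X)=\psi_k(fX)$ for a $\mathfrak{gl}(n-1)$-equivariant map $\psi_k$.

*The case $k=-1$.* By definition, $B_{-1}(f,x^{d+1}\partial_y)=0$. Taking $f=x^2$ and $f=y^2$ shows that $\psi_{-1}$ kills a nonzero divergence-free field and a field with nonzero divergence. By (F3), $\psi_{-1}=0$.

*The case $k=0$.* The field $R=x^2\partial_x-4xy\partial_y+2xz\partial_z\in\mathfrak g_1$ commutes with $x^2\partial_z$. By (C),
$$(d+3)\,x^2\partial_z\wedge x^d\partial_y=x^2\partial_z\wedge[R,x^{d-1}\partial_y]=R\wedge[x^2\partial_z,x^{d-1}\partial_y]=0 .$$
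So $\psi_0(x^{d+2}\partial_y)=0$. By (F3), $\psi_0$ factors through $\operatorname{div}:W_{d+2}\to S^{d+1}U$.

*The case $k=1$.* Let $u\in U$, and let $\xi\in W_0$ be any nonzero constant field with $\xi(u)=0$. Such fields exist since $\dim U\ge2$. For a polynomial $F$ in $x_1,\dots,x_{n-1}$,
$$(\operatorname{ad}z\xi)^2(F\partial_z)=-2\,(\xi(F)\,\xi)^{(1)} .$$
This vanishes for $F=u^2$. Moving $(\operatorname{ad}z\xi)^2$ across the wedge in $\overline Q$, we get
$$B_1(u^2,G\xi)=0\qquad\text{for all }G\in S^{d-1}U.$$
By (7), $B_1(f,u^{d-1}\xi)=B_1(u^2,fu^{d-3}\xi)=0$. So $B_1(f,\cdot)$ kills all divergence-free fields, by (F3). These fields and the fields $G\xi$, for one fixed $\xi$, span $W_{d-1}$. Hence $B_1(u^2,\cdot)=0$ for every $u$, and $B_1=0$.

Thus $\overline Q$ is the image of $\psi_0$, which proves (6). ∎

### 4.4. All vector fields

*Step 1: modulo coboundaries, $c(VE,\mathfrak g_+)=0$.*

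Put $k=d-2\ge1$. Define $\gamma(v,X)=c(vE,X)$ for $X\in\mathfrak g_{k+1}$, and $\delta(v,f)=\gamma(v,fE)$ for $f\in S^{k+1}$. The fields $vE$ commute, so (C) and (1) give
$$k\bigl(\gamma(v,uX)-\gamma(u,vX)\bigr)=\delta(v,X(u))-\delta(u,X(v))\qquad(X\in\mathfrak g_k).\tag{8}$$

Put $X=wh\xi$, with $w\in V$, $h\in S^k$ and $\xi$ constant, and sum cyclically over $u,v,w$. The left sides cancel, leaving
$$\sum_{\rm cyc}\xi(u)\bigl(\delta(v,wh)-\delta(w,vh)\bigr)=0 .$$
Since $n\ge3$, for given $v,w$ we can choose $\xi$ and $u$ with $\xi(v)=\xi(w)=0$ and $\xi(u)=1$. So $\delta(v,wh)=\delta(w,vh)$. By Lemma 4, $\delta(v,f)=\psi(vf)$.

Now (8) says that $\Gamma(v,X)=k\gamma(v,X)+\psi(X(v))$ satisfies $\Gamma(v,uX)=\Gamma(u,vX)$. By Lemma 4 again, $\Gamma(v,X)=\chi(vX)$ for some $\chi\in\mathfrak g_d^*$. Taking $X=fE$ shows that $\chi(gE)=(k+1)\psi(g)$ for all $g\in S^{k+2}$. Therefore
$$k(k+1)\,\gamma(v,X)=(k+1)\chi(vX)-\chi(X(v)E)=\chi([vE,X]).$$
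Subtracting the coboundary of $\chi/(k(k+1))$ completes the step.

*Step 2: if $c(VE,\mathfrak g_+)=0$, then $c=0$.*

By §4.3, $c=\varphi([\cdot,\cdot])$ on $\mathfrak{svect}(n)_+$. In any linear coordinates, apply (I) to
$$(a,b,X)=(x_1E,\ x_1^2\partial_2,\ x_1^{d-2}x_2\partial_3).$$
By (1), both $[a,b]$ and $[a,X]$ are divergence-free, and we obtain $(d-1)\varphi(x_1^{d+1}\partial_3)=0$. So $\varphi=0$ by (F3).

Now let $u\ne0$, $\xi(u)=0$ and $X\in\mathfrak{svect}(n)_{d-2}$. Then (I) gives
$$c(u^2\xi,[uE,X])=-c(u^3\xi,X)=0 .$$
By (3), $c(u^2\xi,\mathfrak g_{d-1})=0$. The fields $u^2\xi$ and $VE$ span $\mathfrak g_1$, so $c=0$.

This completes the proof of Theorem 2. ∎

## 5. The quadratic relations

In degree $2$ there are no boundaries, so $H_2(\mathfrak g_+)_2$ is the kernel of the surjection $\Lambda^2\mathfrak g_1\to\mathfrak g_2$. We show that the table entries named in Theorem 1 form a basis of its lowest weight vectors. It suffices to count the irreducible summands of the kernel and to exhibit that many independent lowest weight cycles. A lowest weight vector is automatically a cycle if its weight is not a lowest weight of $\mathfrak g_2$.

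**The algebras $\mathfrak h$ and $\mathfrak{po}$.** In the ring $S(V)\otimes S(V)$, put
$$\Omega=\sum(q_i\otimes p_i-p_i\otimes q_i),\qquad\Theta=q_1\otimes q_2-q_2\otimes q_1 .$$
For $a\ge b$, the elements
$$\Omega^r\Theta^s\,(q_1^{a-r-s}\otimes q_1^{b-r-s}),\qquad r+s\le b,\tag{9}$$
are lowest weight vectors of $S^a\otimes S^b$ with distinct weights.

They account for all the summands, by a standard argument (cf. [PRV]). The vector $q_1^a$ generates $S^a$ under $\mathfrak n_+$ and is killed by $X_2^+,\dots,X_n^+$. So the space of $\mathfrak n_+$-coinvariants of $S^a\otimes S^b$ is a quotient of $S^b/\sum_{i\ge2}X_i^+S^b$. The latter has one dimension for each $\mathfrak{sp}(2n-2)$-summand $p_1^rq_1^sS^{b-r-s}(\mathbb C^{2n-2})$ of $S^b$.

For $a=b$, the element (9) is skew exactly when $r+s$ is odd. So $\Lambda^2S^3$ has six summands. The values
$$(r,s)=(0,1),\ (0,3),\ (1,2),\ (2,1),\ (3,0)$$
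give H1–H5. These are cycles, since their weights differ from that of $q_1^4$. The sixth vector is $\sum q_1^2q_i\wedge q_1^2p_i$, with bracket $(n+2)q_1^4$.

**The algebra $\mathfrak k$.** By (9), the module
$$\Lambda^2\mathfrak g_1=\Lambda^2S^3\oplus(S^3\otimes tV)\oplus\Lambda^2(tV)$$
has $6+3+2$ summands. The module $\mathfrak g_2=S^4\oplus tS^2\oplus\mathbb Ct^2$ has three, so the kernel has eight. The entries H1–H5 and K1–K3 are independent lowest weight vectors by (9), and K1–K3 are cycles by (2).

**The algebra $\mathfrak{vect}$.** Here $\mathfrak g_1=S^2\otimes V^*$. Write $V_\lambda$ for the Schur modules. We have $\Lambda^2(S^2)=V_{(3,1)}$ and $S^2(S^2)=V_{(4)}\oplus V_{(2,2)}$, so
$$\Lambda^2\mathfrak g_1=(V_{(3,1)}\otimes S^2V^*)\oplus(V_{(4)}\otimes\Lambda^2V^*)\oplus(V_{(2,2)}\otimes\Lambda^2V^*).$$
By Pieri's rules this has $5+2+3$ summands if $n\ge4$, and $5+2+2$ if $n=3$. The module $\mathfrak g_2$ has two summands, with lowest weight vectors $u^3\partial_1$ and $u^2E$ in the notation of the table. So the kernel has eight summands, or seven if $n=3$.

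Each of W1–W8 is built by equivariant operations from $u$, $\partial_1$, $u\wedge v$ and $\partial_1\wedge\partial_2$, so it is killed by $\mathfrak n_-$. All but W3 are cycles by weight. The entry W3 is a cycle because
$$[u^2\partial_1,uE]=-u^3\partial_1,\qquad\sum_i[u^2\partial_i,ux_i\partial_1]=(n+1)u^3\partial_1 .$$

The entries are nonzero, and only the pairs W4, W5 and W6, W7 share a weight. Both pairs are independent:

- W4 and W5 both contain $uv\partial_1\wedge ux_1\partial_1$, but only W4 contains $u^2\partial_1\wedge v^2\partial_{n-1}$.
- W6 and W7 both contain $ux_1\partial_1\wedge vx_1\partial_1$, but only W6 contains $ux_1\partial_1\wedge uv\partial_n$.

**The algebra $\mathfrak{svect}$.** The kernel of $\Lambda^2\pi$ is $(\mathfrak{svect}(n)_1\otimes VE)\oplus\Lambda^2(VE)$. By Pieri's rule it has $3+1$ pairwise non-isomorphic summands. Hence $\Lambda^2\mathfrak{svect}(n)_1$ has six summands and $H_2(\mathfrak g_+)_2$ has five, with one fewer in each if $n=3$.

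The kernel of $\Lambda^2\pi$ is multiplicity-free and contains W4 and W6, so it contains neither W5 nor W7. The images of W5 and W7, together with W1, W2 and W8, are the required lowest weight cycles.

## 6. Proof of Theorem 1

(a) Except for $\mathfrak h(2n)$, the algebra $\mathfrak N_-$ is the negative maximal nilpotent subalgebra of $\mathfrak s$, so (F1) applies. For $\mathfrak h(2n)$ we factor out the central element $1=[q_1,p_1]$.

(b) Let $L$ be the free Lie algebra on $\mathfrak g_1$. By (F1), the relations of degree $0$ present $\mathfrak n_+$. The generators of degree $1$ are the lowest weight vectors of the summands of $\mathfrak g_1$. So by (F2), the relations of degree $1$ present $\mathfrak g_1$ as an $\mathfrak n_+$-module. By the universal property of $L$, the relations of degrees $0$ and $1$ together present $\mathfrak n_+\ltimes L$.

Let $I$ be the kernel of $L\to\mathfrak g_+$. By Theorem 2 and Section 5, the remaining relations lie in $I$, and they generate $I/[L,I]\cong H_2(\mathfrak g_+)$ as an $\mathfrak n_+$-module. By induction on degree, they generate $I$ as an ideal of $\mathfrak n_+\ltimes L$. The quotient is $\mathfrak N_+$.

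(c) This is the usual argument with the local part of a graded Lie algebra (cf. [K]). Let $G$ be the algebra with the stated presentation. It maps onto $\mathfrak g$.

By (F1), $\mathfrak a$ and the generators of degree $0$ generate a copy of $\mathfrak g_0$ in $G$. By (F2) and its highest weight version, the generators of degree $\pm1$ generate copies of the $\mathfrak g_0$-modules $\mathfrak g_{\pm1}$.

A tensor product of two irreducible modules is generated by the tensor product of a highest weight vector of one and a lowest weight vector of the other. So the mixed relations imply $[\mathfrak g_{-1},\mathfrak g_1]\subset\mathfrak g_0$ in $G$. Consequently
$$\langle\mathfrak g_{-1}\rangle\oplus\mathfrak g_0\oplus\langle\mathfrak g_1\rangle$$
is stable under all the generators, and so equals $G$. By (a) and (b), it maps injectively to $\mathfrak g$. ∎

## 7. Comparison with the printed formulas

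Theorem 1 agrees with §§3–4 of the arXiv version of [LP], up to sign conventions and the following points.

1. In §4.2 the exponent of $\operatorname{ad}X_{n-1}^+$ must be $3$, since $(\operatorname{ad}X_{n-1}^+)^2Y=2x_{n-1}^2\partial_1\neq0$. For $n\ge4$, the exponent of $\operatorname{ad}X_{n-2}^+$ is $1$.
2. W3 is printed with coefficients $(n,2)$ in place of $(n+1,1)$. That element has bracket $(n+2)x_n^3\partial_1\ne0$.
3. The first term of H4 has misprinted indices, and K2 has a wrong relative sign. The "simplified" form $[X_1^+,[Y,X_0^+]]=0$ of K2 is false, since $[Y,X_0^+]=-q_1^4$.
4. The cubic relation is indicated in §3.3 only by its degree, its weight and the symbol $q_1\sum q_i^3\wedge p_i^3$. H6 is an explicit relation of that degree and weight. It is not needed for $\mathfrak k$.
5. For $\mathfrak{svect}$, §4.4 says to keep the relations that do not involve $X_n^+$. The projection $\pi$ makes this precise.
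6. In the mixed relations of §§3.5 and 4.5, $X^+$ should read $X^-$.
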